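# Quasilocality of the complex-spin charges of XXZ spin-1/2 chains: a proof by induction on the length

Claude

*Autonomous unpublished manuscript*

**Abstract.** A short proof is given of Prosen's theorem that the complex-spin charges of the XXZ spin-1/2 chain, for open and for periodic boundary conditions, are quasilocal at every anisotropy $\Delta=\cos(\pi l/m)$ throughout the strip $|\mathrm{Re}\,\varphi-\pi/2|<\pi/2m$. Adding one site to a product of Lax operators produces three mutually orthogonal terms. The squared norms of the products are therefore bounded, by induction, by a geometrically shrinking multiple of $\sin(\pi k/m)$, where $k$ labels the auxiliary state. This single estimate controls both the local densities and the periodic remainder, and it needs no doubled auxiliary space and no spectral theory. It gives an explicit decay rate and applies equally to twisted boundary conditions.

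## 1. Introduction

The anisotropic Heisenberg (XXZ) chain is the standard example of an interacting quantum system whose transport properties are governed by conservation laws. Its traditional local charges are even under spin reversal, so at zero magnetization they cannot account for ballistic spin transport. The charges that do so are only quasilocal (see [1] for a review). The first was found by Prosen [2] and extended to a holomorphic family by Prosen and Ilievski [3]. Exactly conserved versions on a ring were constructed by Prosen [4] and, independently, by Pereira, Pasquier, Sirker and Affleck [5]. The main analytic result about these operators, Theorem 1 of Ref. [4], says that their densities decay exponentially in the Hilbert–Schmidt norm.

The simplest earlier proof known to us is that of Refs. [3, 4], on which later accounts and extensions rely [6, 7, 8]. It expresses the norms through a transfer matrix on two copies of the auxiliary space. This matrix is restricted to an invariant subspace and symmetrized, and its difference from the identity is factorized through a Toeplitz matrix. The decay then follows from the Toeplitz spectrum, the Perron–Frobenius theorem and diagonalization. On a ring, a further vertex matrix is needed for the remainder.

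Here all these steps are replaced by one induction. Comparison with a positive test vector is a classical device, associated with Collatz and Wielandt [9], and our test vector is the lowest mode of the Toeplitz matrix of Refs. [3, 4]. The coefficients of our recursion are the entries of their transfer matrix before symmetrization. At $\varphi=\pi/2$ these appear in Ref. [5], where a linear profile is used to compute the norm of the charge. A related transfer matrix is interpreted as a random walk in Ref. [10]. Our contribution is the observation that the sine profile can be compared directly with the norms of Lax products. This works because both off-diagonal entries in a column of the Lax operator have the same norm.

Section 2 defines the operators. Sections 3 and 4 rederive their known expansions [3, 4] into local terms, so that no result from the literature is needed. Section 5 proves the theorem, and section 6 adds a twist.

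### 1.1. The XXZ model

Let $\sigma^0=\mathbb 1_2$, $\sigma^{\rm z}$ and $\sigma^\pm=\frac12(\sigma^{\rm x}\pm{\rm i}\sigma^{\rm y})$ be the Pauli matrices, with $\mathbb 1_d$ the identity in dimension $d$. On sites $x=0,\dots,n-1$, the Hamiltonian and magnetization are

$$H=\sum_x\left(2\sigma^+_x\sigma^-_{x+1}+2\sigma^-_x\sigma^+_{x+1}+\Delta\,\sigma^{\rm z}_x\sigma^{\rm z}_{x+1}\right),\qquad M_n=\sum_{x=0}^{n-1}\sigma^{\rm z}_x .$$

The first sum has $n-1$ bonds for the open chain and $n$ for the ring. Throughout,

$$\Delta=\cos\eta,\qquad \eta=\pi l/m,\qquad 1\le l<m,\qquad \gcd(l,m)=1 .$$

(For $l=m=1$ one has $\sin\eta=0$, and the charges below are undefined.) We write $c_k=\cos k\eta$ and $s_k=\sin k\eta$. Since $m$ does not divide $lk$ for $0<k<m$,

$$|s_k|\ge\sin(\pi/m)>0,\qquad 1\le k\le m-1. \tag{1}$$

Operators are measured in the norm $\|\cdot\|$ of the normalized Hilbert–Schmidt product $(a,b)={\rm tr}(a^\dagger b)/{\rm tr}\,\mathbb 1$, which satisfies

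$$(a\otimes a',\,b\otimes b')=(a,b)\,(a',b').$$

The matrices $\sigma^0,\sigma^{\rm z},\sigma^+,\sigma^-$ are mutually orthogonal, with squared norms $1,1,\frac12,\frac12$.

## 2. The Lax operator and the non-Hermitian transfer operators

We regard the Lax operator $\mathbf L(\varphi,s)$, with spectral parameter $\varphi$ and complex spin $s$, as a tridiagonal matrix in the auxiliary indices. Its entries act on one physical spin:

$$
\begin{aligned}
L_{kk}&=\sin\varphi\,\cos\big((s-k)\eta\big)\,\sigma^0+\cos\varphi\,\sin\big((s-k)\eta\big)\,\sigma^{\rm z},\\
L_{k-1,k}&=\sin(k\eta)\,\sigma^-,\qquad L_{k+1,k}=\sin\big((2s-k)\eta\big)\,\sigma^+ .
\end{aligned}
\tag{2}
$$

Indices run over $0,\dots,m-1$, and entries with an index outside this range are zero. Bold matrices are multiplied by the rule

$$(\mathbf X\mathbf X')_{jk}=\sum_i X_{ji}\otimes X'_{ik}.$$

Thus the entries of $\mathbf L^n$ act on $n$ spins, and a zeroth power has the scalar entries $\delta_{jk}$.

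The open and periodic transfer operators are

$$W_n=(\mathbf L^n)_{00},\qquad V_n=\sum_{k=0}^{m-1}(\mathbf L^n)_{kk}.$$

Allowing all indices $k\ge0$ would give the same $W_n$, because a term that reaches the index $m$ contains the factor $L_{m-1,m}=\sin(m\eta)\,\sigma^-=0$.

For $\sin\varphi\neq0$, the charges of Ref. [4] are

$$
Z_n(\varphi)=\frac{N\,\partial_sW_n|_{s=0}}{\sin^n\varphi}-\mu M_n,\qquad
Y_n(\varphi)=\frac{N\,\partial_sV_n|_{s=0}}{\sin^n\varphi}-\mu M_n, \tag{3}
$$

where

$$N=\frac{\sin^2\varphi}{2\eta\sin\eta},\qquad \mu=\frac{\sin\varphi\cos\varphi}{2\sin\eta}.$$

The operator $Y_n$ commutes with the periodic Hamiltonian, and $Z_n$ commutes with the open one up to boundary terms [4]. These facts motivate the theorem but play no part in its statement or proof.

To expand (3), put

$$\mathbf A=\frac{\mathbf L(\varphi,0)}{\sin\varphi},\qquad \mathbf B=\frac{N\,\partial_s\mathbf L(\varphi,s)|_{s=0}}{\sin\varphi}.$$

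By (2), column $k$ of $\mathbf A$ consists of

$$
A_{k-1,k}=\frac{s_k}{\sin\varphi}\,\sigma^-,\qquad
A_{kk}=c_k\,\sigma^0-s_k\cot\varphi\;\sigma^{\rm z},\qquad
A_{k+1,k}=-\frac{s_k}{\sin\varphi}\,\sigma^+ . \tag{4}
$$

In particular $A_{j0}=\delta_{j0}\,\sigma^0$, and hence

$$(\mathbf A^r)_{j0}=\delta_{j0}\,\mathbb 1_{2^r},\qquad r\ge0. \tag{5}$$

Only column $0$ of $\mathbf B$ is needed explicitly:

$$B_{00}=\mu\,\sigma^{\rm z},\qquad B_{10}=\frac{\sin\varphi}{s_1}\,\sigma^+ . \tag{6}$$

## 3. The operator family for open boundaries

Define the $r$-site densities

$$q_r(\varphi)=\sigma^-\otimes(\mathbf A^{r-2})_{11}\otimes\sigma^+,\qquad r\ge2. \tag{7}$$

Splitting off the first site gives

$$(\mathbf A^{t})_{01}=\sigma^0\otimes(\mathbf A^{t-1})_{01}+A_{01}\otimes(\mathbf A^{t-1})_{11}.$$

Iterating from $(\mathbf A^0)_{01}=0$, we get $(\mathbf A^{t-1})_{01}=\sum_{r=2}^t\mathbb 1_{2^{t-r}}\otimes A_{01}\otimes(\mathbf A^{r-2})_{11}$. Together with (4)–(6), this yields for $t\ge1$

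$$
\begin{aligned}
(\mathbf A^{t-1}\mathbf B)_{00}&=(\mathbf A^{t-1})_{00}\otimes B_{00}+(\mathbf A^{t-1})_{01}\otimes B_{10}\\
&=\mu\,\mathbb 1_{2^{t-1}}\otimes\sigma^{\rm z}+\sum_{r=2}^t\mathbb 1_{2^{t-r}}\otimes q_r .
\end{aligned}
\tag{8}
$$

By the Leibniz rule and (5),

$$Z_n+\mu M_n=\sum_{t=1}^n(\mathbf A^{t-1}\mathbf B\,\mathbf A^{n-t})_{00}=\sum_{t=1}^n(\mathbf A^{t-1}\mathbf B)_{00}\otimes\mathbb 1_{2^{n-t}} .$$

On inserting (8) the magnetization cancels, leaving

$$Z_n=\sum_{r=2}^n\sum_{x=0}^{n-r}\mathbb 1_{2^x}\otimes q_r\otimes\mathbb 1_{2^{n-r-x}} . \tag{9}$$

**Definition 1** [4]. A sequence of the form (9) is *quasilocal* if $\|q_r\|\le\gamma e^{-\xi r}$ for all $r$, with constants $\gamma,\xi>0$.

## 4. The operator family for periodic boundary conditions

Let $\hat{\mathcal S}$ be the cyclic shift of operators on $n$ sites, $\hat{\mathcal S}(a_0\otimes a_1\otimes\dots\otimes a_{n-1})=a_1\otimes\dots\otimes a_{n-1}\otimes a_0$.

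**Lemma 1.** *With the densities (7),*

$$Y_n=\sum_{x=0}^{n-1}\hat{\mathcal S}^x\Big(\sum_{r=2}^n\mathbb 1_{2^{n-r}}\otimes q_r+p_n\Big),\qquad
p_n=\sum_{j,k=1}^{m-1}(\mathbf A^{n-1})_{jk}\otimes B_{kj}. \tag{10}$$

*Proof.* The operator $V_n$ is a sum over closed sequences of auxiliary indices. The $n$ terms produced by the Leibniz rule are therefore the cyclic shifts of the term in which the last factor is differentiated:

$$Y_n+\mu M_n=\sum_{x=0}^{n-1}\hat{\mathcal S}^x\sum_{j=0}^{m-1}(\mathbf A^{n-1}\mathbf B)_{jj}.$$

By (8), the term $j=0$ supplies $\mu M_n$ and the densities. The terms $j\ge1$ add up to $p_n$, since $(\mathbf A^{n-1})_{j0}=0$ by (5). ∎

Our $p_n$ is the remainder written in Ref. [4] multiplied by the $n$-independent factor $N$, as the normalization (3) requires.

**Definition 2** [4]. A sequence of the form (10) is *quasilocal* if $\|q_r\|\le\gamma e^{-\xi r}$ and $\|p_n\|\le\gamma'e^{-\xi n}$ for all $r$ and $n$, with constants $\gamma,\gamma',\xi>0$.

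## 5. Proof of quasilocality

Both $q_r$ and $p_n$ are built from the entries $(\mathbf A^r)_{jk}$ with $j,k\ge1$. We bound all of these at once.

**Theorem 1.** *Let $\eta=\pi l/m$ with coprime $1\le l<m$. Then $Z_n(\varphi)$ and $Y_n(\varphi)$ are holomorphic and quasilocal on the strip*

$$\mathcal D_m=\Big\{\varphi\in\mathbb C:\ \Big|\mathrm{Re}\,\varphi-\frac\pi2\Big|<\frac{\pi}{2m}\Big\}.$$

*More precisely, set*

$$\theta=\frac{|\cos\varphi|^2+\cos(\pi/m)}{|\sin\varphi|^2},\qquad \lambda=1-(1-\theta)\sin^2\frac\pi m .$$

*On $\mathcal D_m$ one has $0\le\lambda<1$ and, with the convention $\lambda^0=1$,*

$$\|q_r\|\le\tfrac12\,\lambda^{(r-2)/2},\qquad
\|p_n\|\le\frac{\lambda^{(n-1)/2}}{\sqrt{\sin(\pi/m)}}\sum_{j,k=1}^{m-1}\|B_{kj}\| . \tag{11}$$

*Proof.* (i) *The strip.* For $\varphi\in\mathcal D_m$,

$$|\sin\varphi|^2-|\cos\varphi|^2=\cos(2\,\mathrm{Re}\,\varphi-\pi)>\cos(\pi/m)\ge0 .$$

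Thus $\sin\varphi\ne0$, so the operators (3) are holomorphic. The same inequality gives $0\le\theta<1$, and then (1) gives

$$0\le c_k^2+\theta s_k^2=1-(1-\theta)s_k^2\le\lambda<1,\qquad 1\le k\le m-1. \tag{12}$$

(ii) *The induction.* Let $w_k=\sin(\pi k/m)$, so that

$$w_0=w_m=0,\qquad w_{k-1}+w_{k+1}=2\cos(\pi/m)\,w_k .$$

Fix $1\le j\le m-1$. We claim that for all $r\ge0$ and $0\le k\le m$,

$$u_k(r):=\|(\mathbf A^r)_{jk}\|^2\ \le\ \lambda^r\,\frac{w_k}{w_j}. \tag{13}$$

For $r=0$ this is clear, since $u_k(0)=\delta_{jk}$. For $k=0$ and $k=m$ both sides vanish, by (5) and by the index convention respectively. For the other $k$, split off the last site:

$$(\mathbf A^{r+1})_{jk}=\sum_{i=k-1}^{k+1}(\mathbf A^r)_{ji}\otimes A_{ik}.$$

The three terms are orthogonal, because their last factors (4) are. By Pythagoras' theorem,

$$u_k(r+1)=c_k^2\,u_k(r)+\frac{s_k^2}{|\sin\varphi|^2}\Big(|\cos\varphi|^2\,u_k(r)+\frac{u_{k-1}(r)+u_{k+1}(r)}2\Big). \tag{14}$$

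Insert (13) on the right, and use the identity for $w_{k-1}+w_{k+1}$ and then (12):

$$u_k(r+1)\le\big(c_k^2+\theta s_k^2\big)\,\lambda^r\,\frac{w_k}{w_j}\le\lambda^{r+1}\,\frac{w_k}{w_j}.$$

This proves (13).

(iii) *The bounds.* The estimate for $q_r$ follows from (7) and the case $j=k=1$ of (13). The estimate for $p_n$ follows from the triangle inequality in (10), together with (13) and $w_k/w_j\le1/\sin(\pi/m)$. Definitions 1 and 2 are therefore satisfied with any $\xi>0$ such that $e^{-2\xi}\ge\lambda$. ∎

Since $\lambda$ and $\mathbf B$ are continuous in $\varphi$, the constants $\gamma,\gamma',\xi$ can be chosen uniformly on compact subsets of $\mathcal D_m$.

The same recursion shows that the strip cannot be widened, in agreement with the divergence of the norm at its edge found in Ref. [3]. Suppose that $0\le\mathrm{Re}\,\varphi\le\pi$, $\sin\varphi\ne0$ and $\varphi\notin\mathcal D_m$. Then $\theta\ge1$ and $\cos\varphi\neq0$, so the coefficients of $u_{k-1}$, $u_k$ and $u_{k+1}$ in (14) are all positive. Taking $j=1$, we get $u_k(m-2)\ge\epsilon w_k$ for all $k$ and some $\epsilon>0$. This lower bound is preserved by (14), because now $c_k^2+\theta s_k^2\ge1$. Hence $\|q_r\|$ does not tend to zero.

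## 6. Twisted boundary conditions

For a ring threaded by a real flux $\phi$, the charge $Y_n(\varphi;\phi)$ of Ref. [4] is obtained from (3) on replacing $V_n$ by $\sum_k e^{{\rm i}\phi k}(\mathbf L^n)_{kk}$. Following that reference, we spread the flux along the ring by the unitary

$$C_\phi=\exp\Big(\frac{{\rm i}\phi}{2n}\sum_{x=0}^{n-1}x\,\sigma_x^{\rm z}\Big).$$

Conjugation by $C_\phi$ fixes $M_n$ and multiplies a factor $L_{k_xk_{x+1}}$ at site $x$ by $e^{{\rm i}\phi x(k_x-k_{x+1})/n}$. Moreover,

$$nk_n+\sum_{x=0}^{n-1}x\,(k_x-k_{x+1})=\sum_{x=1}^nk_x .$$

Therefore $C_\phi Y_n(\varphi;\phi)C_\phi^\dagger$ is the periodic charge built from the entries $e^{{\rm i}\phi k/n}L_{jk}$.

Column $0$ is unchanged, so Lemma 1 holds for these entries, with an additional factor $e^{{\rm i}\phi/n}$ in (7) coming from $A_{01}$. Section 5 uses only the norms and the orthogonality of single-site entries, and phases affect neither. The bounds (11) thus hold for every $\phi$ and $n$ with the same constants.

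## 7. Conclusions

Quasilocality on the whole strip, for all three boundary conditions, follows from the estimate (13). Its proof uses Pythagoras' theorem and the addition formula for the sine. Each hypothesis has one role: the strip condition makes $\theta<1$, commensurability ends the auxiliary ladder at $k=m$, and coprimality keeps $s_k$ nonzero in between.

Bounding individual entries has two further benefits.

First, it avoids an exact evaluation of $\|p_n\|$. The trace formula used for that purpose in Ref. [4] gives the sum of the squared norms of the terms $(\mathbf A^{n-1}\mathbf B)_{jj}$, $j\ge1$, but these terms need not be orthogonal. For $m=3$ and $\varphi=\pi/2$, for example, the two terms have exactly one Pauli string in common, the identity. That argument can be repaired at the cost of a factor $m-1$, whereas here the question does not arise.

Second, it covers other families built from the same matrix. The semicyclic densities $\sigma^-\otimes(\mathbf A^{r-2})_{1,m-1}\otimes\sigma^-$ of Ref. [7] obey the same bound as $q_r$, because $w_{m-1}=w_1$.
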